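\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\rpw}{rpw}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Near-optimal bounds on the row pathwidth of complete binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the row pathwidth of the complete binary tree of height $h$ lies between $\lfloor h/9\rfloor$ and $\lfloor h/8\rfloor+3$.
The previous bounds were $\lfloor (h+1)/16\rfloor$, due to Hodor and Micek (2026), and $\lceil h/2\rceil$.
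We find the exact leading constant for complete trees of arity at least $19$, and for binary trees in products with an extra factor $K_c$, for almost all $c$.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ and a positive integer $c$, let $\rpw_c(G)$ be the least $k$ such that $G$ is isomorphic to a subgraph of $H\boxtimes P\boxtimes K_c$ for a path $P$ and a graph $H$ of pathwidth $k$.
The \emph{row pathwidth} of $G$ is $\rpw(G)=\rpw_1(G)$.
We write $T_{b,h}$ for the complete $b$-ary tree of height $h$, which has $b^h$ leaves, and we put $T_h=T_{2,h}$.
Our main result is as follows.

\begin{theorem}\label{thm:main}
For every nonnegative integer $h$,
\[
\lfloor h/9\rfloor\le \rpw(T_h)\le \lfloor h/8\rfloor+3.
\]
\end{theorem}

We do not determine the optimal constant, which remains somewhere in $[1/9,1/8]$.
In two neighbouring settings our methods do give the optimal constant.

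\begin{theorem}\label{thm:exact}\leavevmode
\begin{enumerate}
\item If $b\ge 19$, then $\rpw(T_{b,h})=h$ for every nonnegative integer $h$.
\item Let $g(c)$ be the largest integer $g$ with $2^g\le 8cg^2$. For all $c$ outside a set of natural density zero, $\rpw_c(T_h)=h/g(c)+O_c(1)$.
\end{enumerate}
\end{theorem}

Here is some background.
Products with a path have been studied intensively since Dujmovi\'c, Joret, Micek, Morin, Ueckerdt, and Wood~\cite{DJMMUW20} showed that planar graphs embed in products $H\boxtimes P$ in which $H$ has bounded treewidth.
Bose, Dujmovi\'c, Javarsineh, Morin, and Wood~\cite{BDJMW22} introduced row pathwidth.
They proved that $\rpw(T_{b,h})=h$ when $b$ is large in terms of $h$, and they asked for the value of $\rpw(T_h)$.
They noted the upper bound $\pw(T_h)=\lceil h/2\rceil$, and a lower bound $\Omega(h/\log h)$ that follows from work of Dvo\v r\'ak, Huynh, Joret, Liu, and Wood~\cite{DHJLW21}.
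Hodor and Micek~\cite{HM26} settled the order of growth by proving $\rpw(T_h)\ge\lfloor(h+1)/16\rfloor$.
Theorem~\ref{thm:main} reduces the asymptotic ratio between the two bounds from $8$ to $9/8$.

From~\cite{HM26} we take the idea of deleting two shortest paths from $H$ and counting, with weights that decay with depth, the vertices of the tree that lie above these paths in the product.
We combine it with a potential argument in the style of Miller~\cite{Miller12} (see also~\cite{RS25}).
To reach the constant $1/9$, we also show that a vertex of the deleted paths is either partly used up by branches passing through it, or can be bypassed, in which case a further unit of pathwidth is lost.

\section{Proof of the lower bounds}

Write $[m]=\{1,\dots,m\}$.
A \emph{path decomposition} of $H$ is a sequence $(B_1,\dots,B_m)$ of subsets of $V(H)$, called \emph{bags}, such that $I(z)=\{p:z\in B_p\}$ is a nonempty interval for each vertex $z$, and the intervals of adjacent vertices intersect.
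Its \emph{width} is the largest size of a bag minus one, and the \emph{pathwidth} $\pw(H)$ is the least possible width.
A set $W\subseteq V(H)$ \emph{covers} $J\subseteq[m]$ if $J\subseteq\bigcup_{z\in W}I(z)$.

In a \emph{strong product}, two distinct vertices are adjacent when they are equal or adjacent in every coordinate.
Thus an embedding of $G$ in $H\boxtimes P\boxtimes K_c$ amounts to maps $\pi\colon V(G)\to V(H)$ and $\lambda\colon V(G)\to\Z$ with two properties.
Adjacent vertices have equal or adjacent images under $\pi$ and under $\lambda$, and the pair $(\pi,\lambda)$ takes each value at most $c$ times.
In a rooted tree, each vertex counts as its own ancestor and descendant.

We begin with a variant of~\cite[Lemma~2]{HM26}.

\begin{lemma}\label{lem:cover}
Let $(B_1,\dots,B_m)$ be a path decomposition of a connected graph $H$ with no empty bag, and let $J_0\subseteq[m]$ be a nonempty interval.
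Then $J_0$ extends to a partition of $[m]$ into nonempty intervals $J_x$, indexed from left to right by consecutive integers, with the following properties.
\begin{enumerate}
\item For each index $x\ne0$ there is a vertex $z_x$ with $J_x\subseteq I(z_x)$.
\item If $I(z)\subseteq J_0$ and $I(z')$ meets $J_x$, then $\dist_H(z,z')\ge|x|$.
\item If $J_0=I(z_0)$ is inclusion-maximal among the intervals of vertices, then all the $z_x$ are distinct, and consecutive ones share a bag.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_0=\max J_0$.
While $e_x<m$, choose $z_{x+1}\in B_{e_x}$ maximizing $e_{x+1}=\max I(z_{x+1})$, and put $J_{x+1}=\{e_x+1,\dots,e_{x+1}\}$.
Consecutive bags intersect because $H$ is connected, so $e_{x+1}>e_x$.
Proceed symmetrically to the left.

An interval $I(z')$ that starts no later than $e_x$ ends no later than $e_{x+1}$.
By induction, the interval of a vertex within distance $d$ of $z$ ends no later than $e_d$.
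Together with the symmetric statement, this gives (ii).
For (iii), the vertices $z_0,z_1,\dots$ have distinct right endpoints and $z_0,z_{-1},\dots$ have distinct left endpoints.
A vertex chosen on both sides would have an interval properly containing $J_0$.
\end{proof}

Let $C$ be a tree with root $r$, embedded by $(\pi,\lambda)$, and fix a path decomposition of $H$.
We may assume that $\lambda(r)=0$, that $\pi$ is onto, that no bag is empty, and that any two vertices in a common bag are adjacent.
In particular, $H$ is connected.
Choose $z_0$ with an inclusion-maximal interval containing $I(\pi(r))$, and apply Lemma~\ref{lem:cover} with $J_0=I(z_0)$.
We say that $u\in V(C)$ lies in \emph{column} $x$ if $\pi(u)=z_x$.
Every bag contains some $z_x$, and
\begin{equation}\label{eq:depth}
\depth(u)\ge|\lambda(u)|,\qquad \depth(u)\ge |x|\ \text{ whenever $I(\pi(u))$ meets $J_x$}.
\end{equation}

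Next we define weights.
Fix integers $b\ge2$, $g\ge1$, and $M$ with $1<M\le b^g$.
For $d\in\Z$, let
\[
w(d)=\begin{cases}\min\{1,b^{g-d}/M\}&\text{if }d\le g,\\ w(d-g)/M&\text{if }d>g,\end{cases}
\qquad \sigma=\sum_{d\ge1}w(d),\qquad \tau=\sum_{d\ge1}d\,w(d).
\]
The function $w$ is nonincreasing, and $w(d)=1$ for $d\le0$.
For a vertex $v$ of $T_{b,h}$ and a set $X$ of vertices, let $w_v(X)$ be the sum of $w(\depth(u)-\depth(v))$ over all descendants $u\in X$ of $v$.
Call $X$ \emph{light at $v$} if $w_v(X)<1$; this forces $v\notin X$.
Let $C(v,X)$ be the tree formed by the descendants $u$ of $v$ for which the $v$--$u$ path avoids $X$.

\begin{lemma}\label{lem:descend}
Let $X$ be light at $v$.
For each descendant $u$ of $v$ at distance $g$, let $\omega_u=w_u(X)$ if $u\in C(v,X)$, and let $\omega_u=1$ otherwise.
Then $\sum_u\omega_u<M$.
\end{lemma}

\begin{proof}
Consider a member of $X$ at distance $d$ below $v$.
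Since $X$ is light, $w(d)<1$.
If $d\le g$, this member lies on $b^{g-d}=Mw(d)$ of the $v$--$u$ paths.
If $d>g$, it adds at most $w(d-g)=Mw(d)$ to a single $\omega_u$.
Hence $\sum_u\omega_u\le Mw_v(X)<M$.
\end{proof}

Both of the next two lemmas prove the following statement by induction on $k$.
It is trivial for $k=0$.
\begin{equation}\tag{$\mathrm P_k$}
\text{If $h\ge gk$ and $X$ is light at the root $r$ of $T_{b,h}$, then $\rpw_c(C(r,X))\ge k$.}
\end{equation}
Taking $X=\emptyset$ in these statements gives $\rpw_c(T_{b,h})\ge\lfloor h/g\rfloor$.

\begin{lemma}\label{lem:easy}
If $M+c\bigl((2g+1)^2+8(g\sigma+\tau)\bigr)\le b^g$, then $(\mathrm P_k)$ holds for all $k$.
\end{lemma}

\begin{proof}
Let $k\ge1$ and suppose that $C=C(r,X)$ has an embedding with bags of size at most $k$.
Let $S$ be the set of vertices of $C$ that lie in columns.
By~\eqref{eq:depth}, summing over the vertices $v$ of depth $g$ gives
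\[
\sum_v w_v(S)\le c\sum_{(x,y)\in\Z^2}w(\max\{|x|,|y|\}-g)=c\bigl((2g+1)^2+8(g\sigma+\tau)\bigr).
\]
By Lemma~\ref{lem:descend}, one of these $b^g$ vertices satisfies $\omega_v+w_v(S)<1$.
Then $v\in C$ and $X\cup S$ is light at $v$.
The subtree $C(v,X\cup S)$ of $C$ avoids all columns, so its image has at most $k-1$ vertices in each bag.
This contradicts $(\mathrm P_{k-1})$.
\end{proof}

The constant $1/9$ needs a finer count.

\begin{lemma}\label{lem:nine}
If $b=2$, $c=1$, $g=9$, and $M=48$, then $(\mathrm P_k)$ holds for all $k$.
\end{lemma}

\begin{proof}
Here $w(d)=1$ for $d\le3$, and $w(d)=2^{9-d}/48$ for $4\le d\le9$.
Hence $48\sigma=207+\sigma$ and $48\tau=597+\tau+9\sigma$, which give
\[
\sigma<4.405,\qquad \tau<13.55.
\]
The tree $C=C(r,X)$ contains $T_3$ when $h\ge9$, so it is not a path, and $(\mathrm P_1)$ follows.

Let $k\ge2$ and suppose that $C$ has an embedding with bags of size at most $k$.
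The statements $(\mathrm P_{k-1})$ and $(\mathrm P_{k-2})$ imply the following.
\begin{enumerate}
\item[$(*)$] Let $i\in\{1,2\}$, let $u\in C$ have depth $9i$, and let $X'\supseteq X$ be light at $u$.
Then some bag meets $\pi(C(u,X'))$ and has at most $i-1$ vertices outside this set.
\end{enumerate}
The map $\lambda$ is injective on each set $\pi^{-1}(z)$. So by~\eqref{eq:depth}, for every $z\in V(H)$,
\begin{align}
\sum_{u\in\pi^{-1}(z)}w(\depth(u)-9)&\le19+2\sigma<27.81,\label{eq:nine}\\
\sum_{u\in\pi^{-1}(z)}w(\depth(u)-18)&\le37+2\sigma<46.\label{eq:eighteen}
\end{align}
Call a vertex \emph{shallow} if its depth is at most $26$.
Let $\Delta$ be the set of vertices of $C$ that lie in columns and are not shallow.
Again by~\eqref{eq:depth},
\begin{equation}\label{eq:deep}
\sum_{u\in\Delta}w(\depth(u)-9)\le\sum_{(x,y)\in\Z^2}w(\max\{27,|x|,|y|\}-9)=\frac{55^2+216\sigma+8\tau}{48^2}<2.
\end{equation}

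Put $L_x=35$ for $|x|\le8$, and $L_x=27-|x|$ for $|x|\ge9$.
An index $x$ is \emph{weak} if $J_x$ is covered by a set $R_x\subseteq V(H)\setminus\{z_x\}$ with $|R_x|\le L_x$, and it is \emph{strong} otherwise.
Every weak index has $|x|\le26$.
A \emph{run} is a maximal set of consecutive weak indices.

\begin{claim}\label{cl:cross}
Let $x$ be strong, and let $0<x<x'$ or $x'<x<0$.
Then every shallow vertex in column $x'$ has an ancestor in column $x$.
\end{claim}

\begin{proof}
The image of the path from $r$ to this vertex covers $J_x$.
By~\eqref{eq:depth}, at most $27-|x|\le L_x$ vertices of the path have intervals that meet $J_x$.
Since $x$ is strong, one of them is mapped to $z_x$.
\end{proof}

Let $S$ be the set of vertices in strong columns.
For each vertex $v$ of depth $9$, let $F_v$ consist of the descendants $u$ of $v$ such that the $v$--$u$ path meets $S\cup\Delta$ exactly in $u$.
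Put $X_v=X\cup F_v$.
Call $v$ \emph{open} if $v\in C$ and $X_v$ is light at $v$.
In that case put $C_v=C(v,X_v)$.
This is a subtree of $C$ that avoids $S\cup\Delta$, so its vertices in columns are shallow and lie in weak columns.

\begin{claim}\label{cl:onerun}
If $v$ is open, then $C_v$ meets a column, and all columns that it meets belong to one run.
\end{claim}

\begin{proof}
By $(*)$, the set $\pi(C_v)$ contains a whole bag, and hence some $z_x$.
Suppose that $C_v$ meets columns $x_1$ and $x_2$, and that $x_1<x<x_2$ for a strong $x$.
The path in $C_v$ between the two shallow vertices concerned has at most $2\cdot17+1=35$ vertices.
Its image covers $J_x$ and avoids $z_x$, so $|x|\ge9$.
By Claim~\ref{cl:cross}, one end of this path has an ancestor in column $x$.
This ancestor has depth at least $9$, so it belongs to $C_v$, a contradiction.
\end{proof}

For a run $Z$, let $V_Z$ be the set of open vertices $v$ such that $C_v$ meets a column of $Z$.

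\begin{claim}\label{cl:run}
For every run $Z$, we have $|V_Z|\le6.1+\frac1{10}\sum_{x\in Z}(L_x+1)$.
\end{claim}

\begin{proof}
Let $D$ be the subgraph of $H$ induced by the vertices $z_x$ with $x\in Z$ and the sets $\pi(C_v)$ with $v\in V_Z$.
It is connected, and by Claim~\ref{cl:onerun} it contains no $z_x$ with $x\notin Z$.
Apply Lemma~\ref{lem:cover} to $D$, with the inherited path decomposition and the starting interval $\bigcup_{x\in Z}I(z_x)$.
Denote the resulting vertices of $D$ by $y_j$, where $j\ne0$.
Let $W$ consist of all the $y_j$ and of the sets $\{z_x\}\cup R_x$ with $x\in Z$.
Let $W^+$ be $W$ together with all the vertices $z_x$.

Every bag $B_p$ that meets $D$ contains two vertices of $W^+$.
Indeed, let $p\in J_x$.
If $x\in Z$, take $z_x$ and a member of $R_x$.
If $x\notin Z$, take $z_x$ and a member of $W\cap V(D)$.

Let $A$ be the set of vertices of $\bigcup_{v\in V_Z}C_v$ that are mapped to $W$.
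Let $v\in V_Z$ and let $u\in C_v$ have depth $18$.
If $X_v\cup A$ were light at $u$, then the image of $C(u,X_v\cup A)$ would lie in $V(D)\setminus W^+$, contrary to $(*)$.
Therefore $w_u(X_v)+w_u(A)\ge1$.
Sum over the $512$ descendants of depth $18$ of each $v\in V_Z$, applying Lemma~\ref{lem:descend} to $v$ and $X_v$. This yields
\begin{equation}\label{eq:run}
(512-48)|V_Z|\le\sum_{a\in A}w(\depth(a)-18).
\end{equation}

By~\eqref{eq:eighteen}, the vertices mapped to the sets $\{z_x\}\cup R_x$ contribute at most $46\sum_{x\in Z}(L_x+1)$ to the right-hand side.
Now let $a\in C_v$ be mapped to $y_j$.
In $C_v$, the vertex $a$ is within distance $(\depth(a)-9)+17$ of a vertex in a column of $Z$.
Hence $|j|\le\depth(a)+8$ by Lemma~\ref{lem:cover}(ii).
There are $(2d+16)(2d+1)$ pairs $(j,\ell)$ with $j\neq0$ and $\max\{|j|-8,|\ell|\}\le d$.
This number is $1924$ for $d=18$, and it grows by $174+8e$ when $d$ passes from $17+e$ to $18+e$.
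So the vertices mapped to the $y_j$ contribute at most $1924+174\sigma+8\tau<2800$.
Dividing~\eqref{eq:run} by $464$ proves the claim.
\end{proof}

We now let each of the $512$ vertices $v$ of depth $9$ send nonnegative charges $q(v,x)$, of total at most $1$, to the columns.
Let $\omega_v$ be as in Lemma~\ref{lem:descend} for $r$ and $X$.
An open $v$ sends $1$ to one column met by $C_v$.
If $v$ is not open, then $\omega_v+w_v(F_v)\ge1$.
Such a $v$ sends to each strong column the $w_v$-weight of the shallow vertices of $F_v$ in that column, and these charges are scaled down to total $1$ if their total is larger.
In both cases,
\[
\omega_v+w_v(\Delta)+\sum_xq(v,x)\ge1.
\]
Put $q_x=\sum_vq(v,x)$ and $Q_x=\sum_{x'\ge x}q_{x'}$, where $q_x=0$ if there is no column $x$.
By Lemma~\ref{lem:descend} and~\eqref{eq:deep},
\begin{equation}\label{eq:total}
\sum_xq_x>512-48-2=462.
\end{equation}

Let $x\ge1$ be strong, and suppose that $v$ charges a column $x'>x$.
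Then $v$ has a shallow descendant $u$ in column $x'$ such that the $v$--$u$ path avoids column $x$.
By Claim~\ref{cl:cross}, some proper ancestor of $v$ lies in column $x$, and its depth is between $x$ and $8$.
For $x\ge9$ this is impossible, so $Q_{x+1}=0$ and $Q_x\le27.81$ by~\eqref{eq:nine}.
For $x\le8$, let $n_x$ be the number of vertices of depth at most $8$ in column $x$.
Each of them has at most $2^{9-x}$ descendants of depth $9$, so $Q_{x+1}\le2^{9-x}n_x$.
Moreover, $q_x+n_x\le27.81$ by~\eqref{eq:nine}.
Thus
\begin{equation}\label{eq:strong}
Q_x\le27.81+(1-2^{x-9})Q_{x+1}\qquad\text{for strong $x\in[8]$}.
\end{equation}

The total charge on a run $Z$ is $|V_Z|$.
By Claim~\ref{cl:run}, we can redistribute it within $Z$ so that $q_x\le(L_x+1)/10$ for each $x\in Z$, except that the member of $Z$ closest to $0$ may receive $6.1$ more.
This changes neither $Q_x$ nor $Q_{x+1}$ for a strong $x$.
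Now $q_x\le9.7$ for every weak $x$ with $|x|\le8$.

We have $\sum_{x=9}^{26}(L_x+1)=189$, and no charge lies beyond the first strong index $x\ge9$.
Therefore $Q_9\le6.1+18.9+27.81=52.81$, and $Q_9\le46.71$ if $8$ is weak.
It follows that
\[
Q_8\le\max\{27.81+52.81/2,\ 9.7+46.71\}<56.5.
\]
For $x=7,\dots,1$ in turn, use~\eqref{eq:strong} if $x$ is strong, and $Q_x\le9.7+Q_{x+1}$ if $x$ is weak. We obtain
\[
\begin{array}{c|ccccccc}
x&7&6&5&4&3&2&1\\\hline
Q_x\le&70.2&89.3&111.6&136&161.7&188.3&215.4
\end{array}
\]
By symmetry, the negative columns also carry at most $215.4$ in total.
Finally, $q_0\le27.81$ whether $0$ is strong or weak.
So $\sum_xq_x\le458.61$, which contradicts~\eqref{eq:total}.
\end{proof}

\section{Proof of the upper bounds and of the theorems}

A \emph{layout of $T_n$ with load $c$} assigns to each vertex a point $(x,y)\in\frac12\Z\times\Z$ so that
\begin{enumerate}
\item along each edge both coordinates change by at most $1$, and $x$ changes by at most $1/2$ unless it is an integer at both ends,
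\item each point of $\Z^2$ receives at most $c$ vertices, and
\item every leaf is placed in $\Z^2$.
\end{enumerate}
There is no limit on the number of vertices at a point outside $\Z^2$.

\begin{lemma}\label{lem:layout}
Suppose that $T_n$ has a layout with load $c$ in which the vertices placed outside $\Z^2$ induce a nonempty forest $F$.
Then $\rpw_c(T_h)\le\lfloor h/(n+1)\rfloor+\pw(F)+2$ for all $h\ge0$.
\end{lemma}

\begin{proof}
We use induction on $h$.
Take a path with a vertex $z_x$ for each integer $x$ in the range of the layout, and add a copy of $F$.
Join each vertex of $F$ with first coordinate $x+1/2$ to $z_x$ and $z_{x+1}$.
Let $\pi$ send a vertex placed at $(x,y)\in\Z^2$ to $z_x$, and each vertex of $F$ to its copy.
Let $\lambda$ be the second coordinate.
This embeds $T_n$, and hence $T_h$ if $h\le n$.

If $h>n$, take an optimal graph $H'$ for $T_{h-n-1}$.
For each vertex of depth $n+1$, with parent placed at $(x,y)$, add a new copy of $H'$ completely joined to $z_x$.
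Embed the subtree of this vertex using that copy, shifting $\lambda$ so that it equals $y$ at the root of the subtree.

For increasing $x$, list the following bags.
First come the bags of the copies of $H'$ joined to $z_x$, each with $z_x$ added.
Next comes $\{z_x,z_{x+1}\}$.
Last come the bags of the components of $F$ with first coordinate $x+1/2$, each with $z_x$ and $z_{x+1}$ added.
This path decomposition has width at most $\pw(F)+2$ if $h\le n$, and at most $\max\{\pw(H')+1,\pw(F)+2\}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Lemma~\ref{lem:nine}.
For the upper bound, we give a layout of $T_7$ with load $1$.

Place the root at $(0,0)$, its children at $(\pm1,0)$, and their children at $(2,\pm1)$ and $(-2,\pm1)$, respectively.
The vertex at $(2,1)$ has children at $(2.5,2)$ and $(3,2)$.
The first of these has children at $(2,3)$ and $(2.5,3)$, and the second at $(4,3)$ and $(4,1)$.
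The table continues from these four vertices.
An entry $p\colon p',p''$ stands for a vertex of depth $6$ at $p$ with its two leaves at $p'$ and $p''$.
\[
\begin{array}{c|c|l|l}
\text{depth }4&\text{depth }5&\text{first child}&\text{second child}\\\hline
(2,3)&(1.5,4)&(1.5,5)\colon(1,5),(1,6)&(1.5,5)\colon(2,5),(2,6)\\
&(1.5,2)&(1.5,1)\colon(1,1),(1,2)&(1.5,3)\colon(1,3),(1,4)\\\hline
(2.5,3)&(2.5,4)&(2.5,5)\colon(3,5),(3,6)&(2.5,3)\colon(3,3),(3,4)\\
&(2.5,2)&(2.5,3)\colon(2,2),(2,4)&(2.5,1)\colon(3,1),(a,0)\\\hline
(4,3)&(4.5,4)&(4.5,5)\colon(4,5),(4,6)&(4.5,5)\colon(5,5),(5,6)\\
&(5,4)&(5.5,5)\colon(6,4),(6,6)&(6,5)\colon(7,5),(7,6)\\\hline
(4,1)&(4.5,2)&(4.5,3)\colon(4,2),(4,4)&(4.5,2)\colon(5,1),(5,3)\\
&(5,2)&(5.5,2)\colon(6,1),(6,3)&(6,2)\colon(7,1),(7,2)
\end{array}
\]
The other three subtrees rooted at depth $2$ are the reflections of this one in the axes.
We take $a=3$ for the two upper subtrees and $a=2$ for the two lower ones.

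Conditions (i) and (iii) can be read off the table.
In $\Z^2$, the subtree at $(2,1)$ uses each point of $[6]\times[6]$ once, as well as $(a,0)$ and four distinct points of $\{7\}\times[6]$.
So (ii) holds with $c=1$.
Each component of $F$ is a path or an eight-vertex caterpillar, so $\pw(F)=1$.
Lemma~\ref{lem:layout} now gives $\rpw(T_h)\le\lfloor h/8\rfloor+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For (i), take $c=g=1$ and $M=5$.
Then $\sigma=1/4$ and $\tau=5/16$, so the hypothesis of Lemma~\ref{lem:easy} reads $18.5\le b$.
Hence $\rpw(T_{b,h})\ge h$.
Conversely, the root-to-leaf paths, listed from left to right, form a path decomposition of width $h$.

For (ii), let $g$ be large and let $s=\lceil\log_2g\rceil$.
Put $\varepsilon_g=K(\log g)/g$, where $K$ is a sufficiently large absolute constant.
We show that $\rpw_c(T_h)=h/g+O_c(1)$ whenever
\begin{equation}\label{eq:range}
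(1+\varepsilon_g)\frac{2^g}{8g^2}\le c\le(1-\varepsilon_g)\frac{2^g}{4g^2}.
\end{equation}
This suffices, for two reasons.
First, \eqref{eq:range} implies $g=g(c)$.
Second, the gap between the ranges for $g$ and $g+1$ has length $O(\varepsilon_g2^g/g^2)$, so the union of the gaps has density zero.

For the lower bound, take $b=2$ and $M=2^{g-s}\le2^g/g$.
Then $w(d)=\min\{1,2^{s-d}\}$ for $d\le g$, so $\sigma=O(s)$ and $\tau=O(s^2)$.
The right inequality in~\eqref{eq:range} therefore implies the hypothesis of Lemma~\ref{lem:easy}.

For the upper bound, we lay out $T_{g-1}$.
Let $t=3s+2$, $R=g-t-3s$, and $N=(2R+1)^2$. Note that $2^t\ge gN$.
Place all vertices of depth at most $t$ at the origin.
Assign to the vertices of depth $t$ targets in $\{-R,\dots,R\}^2$, as evenly as possible, so that each target is assigned at most $(1+1/g)2^t/N$ times.
For a vertex of depth $t$ with target $(x,y)$, choose a walk of $R$ steps in $\Z^2$ from the origin to $(x,y)$, each step changing each coordinate by at most $1$.
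For $j\in[R]$, place its descendants of depth $t+j$ at the point reached after $j$ steps.
Place its leaves at $(x,y)$, and its remaining proper descendants at $(x+1/2,y)$.
Each point of $\Z^2$ receives at most
\[
2^{t+R+1}+\Bigl(1+\frac1g\Bigr)\frac{2^{g-1}}N\le(1+\varepsilon_g)\frac{2^g}{8g^2}\le c
\]
vertices.
Lemma~\ref{lem:layout} with $n=g-1$ finishes the proof.
\end{proof}

\section*{Statement of AI use}
The proofs and the text of this paper were produced by Claude, an AI model made by Anthropic.
No step relies on a computer search, and all the numerical estimates can be checked by hand.

\end{document}
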